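\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\vskip 4mm\noindent{\bf #1}\par\nobreak\vskip 2mm}

\begin{document}

\title[Mean curvature flow with time-dependent forcing]
{Homogenization and non-homogenization for\\ mean curvature flow with time-dependent forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean curvature flow in $\R^n$ with a positive, periodic, time-independent forcing $c$ is known to homogenize when $n=2$, and in any dimension under the Lions--Souganidis condition $c^2>(n-1)|\nabla c|$. We determine what remains of these two theorems when $c$ also depends on time. The first one holds with no additional hypothesis. The second one fails in every dimension $n\ge3$, even for smooth space-time periodic $c$ and with $n-1$ replaced by an arbitrarily large constant. It is restored by the condition $c\,\inf_tc\ge Cn|\nabla c|$, with a universal $C$. The form of this condition is sharp, since no inequality $c^{2-\theta}(\inf_tc)^\theta\ge M|\nabla c|$ with $\theta<1$ implies homogenization. Both positive results come from bounds on the width of fronts that allow any Lipschitz dependence on time, so they also apply to media that are stationary ergodic in time.
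\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
u_t=\tr\left[\left(I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\right)D^2u\right]+c(t,x)|\nabla u|
\end{equation}
on $(0,\infty)\times\R^n$, with $n\ge2$ and $\nabla$ the spatial gradient. The boundaries of the sets $\{u(t,\cdot)\ge\lambda\}$ move with outer normal velocity $c-\kappa$, where $\kappa$ is the sum of their principal curvatures. This is a basic model of an interface with surface tension, such as a phase boundary or a thin flame, that is driven through an inhomogeneous medium. Our interest is in media that change in time.

On large scales one observes the functions $u^\eps(t,x)=\eps u(t/\eps,x/\eps)$, which solve
\begin{equation}\label{eqeps}
u^\eps_t=\eps\tr\left[\left(I-\frac{\nabla u^\eps\otimes\nabla u^\eps}{|\nabla u^\eps|^2}\right)D^2u^\eps\right]+c\left(\frac t\eps,\frac x\eps\right)|\nabla u^\eps|.
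\end{equation}
One hopes that as $\eps\to0$, the speed of the interface comes to depend only on its normal, so that the limit solves
\begin{equation}\label{eqbar}
\bar u_t=\bar H(\nabla\bar u).
\end{equation}
The main obstacle is that different parts of an initially flat front may travel at different speeds. We will work under the following assumption.

\medskip
{\it Hypothesis (H): $c:\R\times\R^n\to\R$ is Lipschitz and $\Z^n$-periodic in $x$, and $c_0\le c\le c_1$ for some constants $0<c_0\le c_1<\infty$.}
\medskip

We denote by $u_p$ the viscosity solution of \eqref{eq} with $u_p(0,x)=p\cdot x$. Then $u_p(t,x)-p\cdot x$ is periodic in $x$, and for $|p|=1$ its oscillation bounds the thickness of the slab occupied by a level set of $u_p(t,\cdot)$.

\begin{definition}\label{D}
(i) Fronts for \eqref{eq} have {\it bounded width} if
\begin{equation}\label{width}
\sup_{|p|=1}\ \sup_{t\ge0}\ \osc_{x\in\R^n}\,[u_p(t,x)-p\cdot x]<\infty.
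\end{equation}

(ii) Equation \eqref{eq} {\it homogenizes} if there is a continuous $\bar H:\R^n\to\R$ such that for each uniformly continuous initial datum, the solutions of \eqref{eqeps} converge locally uniformly on $[0,\infty)\times\R^n$ to the solution of \eqref{eqbar} with the same datum.
\end{definition}

For time-independent positive $c$ there are two general theorems. Lions and Souganidis \cite{LS} proved homogenization in all dimensions when
\begin{equation}\label{LS}
\inf\left[c^2-(n-1)|\nabla c|\right]>0.
\end{equation}
Caffarelli and Monneau \cite{CM} showed that positivity of $c$ suffices when $n=2$. They also showed that it does not suffice when $n\ge3$, because fronts can grow fingers whose length is linear in time. Gao and Kim \cite{GK} identified the speeds of the head and of the tail of a front in this situation, and Jang \cite{Jang} showed that solvability of the cell problems implies homogenization. Small, laminar, or sign-changing forcings were studied in \cite{DKY,CLS,CN}. In random media with finite range of dependence, homogenization under \eqref{LS} is due to Armstrong and Cardaliaguet \cite{AC}, and existence of front speeds in the plane to Feldman \cite{Fel}. Fischer and Ingmanns \cite{FI} recently treated random fields of obstacles.

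The forcing does not depend on time in these results, and the proofs of both general theorems use this in an essential way. The gradient bound in \cite{LS} needs a bound on the time derivative, which comes from the invariance of the equation under time shifts. The planar arguments in \cite{CM,Fel} need solutions that increase in time, so that a region stays occupied once the front has reached it. Neither is available for \eqref{eq}, where a front may advance, pinch off, and retreat. (Time dependence is known to cause difficulties in related problems as well, see \cite{Sch} for Hamilton--Jacobi equations and \cite{Poz} for the Hele-Shaw flow.) As far as we know, it has remained open whether either theorem holds for space-time periodic forcings.

We answer both questions here. The planar theorem remains true, while the theorem of Lions and Souganidis does not. To repair the latter, one of the two factors of $c$ in \eqref{LS} has to be replaced by
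\[
c_*(x):=\inf_{t\in\R}c(t,x),
\]
and replacing any smaller power of $c$ is not enough.

\begin{theorem}\label{T}
Let $c$ satisfy (H).

(i) There is a universal constant $C_0$ such that if
\begin{equation}\label{cond}
c\,c_*\ge C_0\,n\,|\nabla c|\qquad\text{a.e. on $\R\times\R^n$,}
\end{equation}
then fronts for \eqref{eq} have bounded width. The bound in \eqref{width} depends only on $n,c_0,c_1$.

(ii) If $n=2$, then the same holds without assuming \eqref{cond}.

(iii) For any $n\ge3$, $\theta\in[0,1)$, and $M>0$, there is a smooth $c$ that satisfies (H), is $1$-periodic in $t$, and obeys
\begin{equation}\label{condtheta}
c^{2-\theta}c_*^\theta\ge M|\nabla c|\qquad\text{on $\R\times\R^n$,}
\end{equation}
but for which \eqref{eq} does not homogenize. More precisely, for $p=-e_n$ the oscillation in \eqref{width} grows linearly in $t$, and the solutions of \eqref{eqeps} with initial datum $-x_n$ do not converge locally in measure along any sequence $\eps\to0$.
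\end{theorem}

{\it Remarks.} 1. For time-independent $c$, both \eqref{cond} and \eqref{condtheta} reduce to \eqref{LS}, up to the value of the constant. Our proof gives $C_0=10^9$, so it does not recover the constant $n-1$. For any $c$ from (H), part (i) applies to $Ac$ and to $c+A$ once the number $A$ is large.
\smallskip

2. Since $c_*\le c$, the examples in (iii) with $M>n-1$ satisfy \eqref{LS} at all times. They have the form $c(t,x)=g(x-Nte_n)$. Passing to a moving frame shows that \eqref{LS} also fails to guarantee homogenization in a time-independent medium once a constant drift is added.
\smallskip

3. The main step in the proof of (ii) does not use periodicity. It shows that each point of a set $\{u_p(t,\cdot)\ge\lambda\}$ lies within a bounded distance of a disc of radius $2/c_0$ contained in that set.
\smallskip

All three parts use one lemma, which follows a point or a pair of points of the level sets backward in time. In (i) we show that wherever the leading edge of a front advances at a speed comparable to $c$, there is a large ball right behind it. The edge therefore cannot run away from the bulk of the front. (Widths of reaction-diffusion fronts are bounded in \cite{Zla} by a comparison of the speeds of the edge and the bulk, too.) The two-point argument that produces the ball is a local and approximate substitute for Alexandrov reflection, which was used for geometric flows in \cite{CG} and for spatially constant forcings in \cite{KK}. Two-point maximum principles for graphs appear, for instance, in \cite{AnCl}. The proof of (ii) uses planar topology, as does \cite{CM}. It is related to Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}) and to White's results on loops in the complement of a mean curvature flow \cite{Whi}. In (iii), small droplets ride on fast peaks of $c$. As in \cite{CM}, the curvature of a thin cylinder keeps the fast part of the front from spreading sideways.

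Homogenization follows from bounded width once the time dependence of $c$ has some statistical regularity.

\begin{corollary}\label{C}
Assume the hypotheses of Theorem \ref{T}(i) or of Theorem \ref{T}(ii).

(i) If $c$ is periodic in $t$, then \eqref{eq} homogenizes, and there is $C$ such that
\[
|u_p(t,x)-p\cdot x-\bar H(p)t|\le C|p|\qquad\text{for all $t\ge0$ and $x,p\in\R^n$.}
\]

(ii) If $c$ is random and stationary ergodic in $t$ (as defined in Section \ref{S5}), then \eqref{eq} almost surely homogenizes, with a deterministic $\bar H$.

In both cases $\bar H$ is positively $1$-homogeneous and $c_0|p|\le\bar H(p)\le c_1|p|$.
\end{corollary}

\section{Proof of Theorem \ref{T}(i)}\label{S2}

Throughout, $B_r(x)$ is a closed ball, and $E_t:=\{x\,|\,(t,x)\in E\}$ for a space-time set $E$. Solutions are continuous viscosity solutions with at most linear growth in $x$. We will use the following standard facts, which hold for any bounded Lipschitz forcing \cite{GGIS,Giga,CIL}.

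Each uniformly continuous initial datum has a unique global solution. If an upper semicontinuous subsolution and a lower semicontinuous supersolution grow at most linearly, and initially lie below and above the same uniformly continuous function, respectively, then they remain ordered. Sub- and supersolutions are stable under half-relaxed limits when the forcings converge locally uniformly. A non-decreasing upper semicontinuous function of a subsolution is a subsolution. Finally, level sets can be compared with smoothly moving balls. That is, if $u$ solves \eqref{eq}, $z(t)$ and $r(t)>0$ are $C^1$, and
\begin{equation}\label{ball}
|z'(t)|+r'(t)\le c(t,\cdot)-\frac{n-1}{r(t)}\qquad\text{on $\partial B_{r(t)}(z(t))$,}
\end{equation}
then the minimum of $u(t,\cdot)$ over $B_{r(t)}(z(t))$ is non-decreasing in $t$.

Note that $-u$ solves \eqref{eq} with $-c$ in place of $c$. Let $\varrho(s):=c_1s+\sqrt{2(n-1)s}$. Comparing both $u$ and $-u$ at times $t'<t$ with the balls $B_{\varrho(t-t')+\eta}(x)$, and then taking $\eta\to0$, we obtain
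\begin{equation}\label{prop}
\min_{B_{\varrho(t-t')}(x)}u(t',\cdot)\le u(t,x)\le\max_{B_{\varrho(t-t')}(x)}u(t',\cdot)\qquad\text{for $0\le t'\le t$.}
\end{equation}

\head{Two general lemmas}

The first lemma says when a constraint $\Psi\le0$ on one or two points of the level sets can be maintained backward in time.

\begin{lemma}\label{Lback}
Let $u$ solve \eqref{eq}, let $J\in\{1,2\}$, and for $j\le J$ let $E^j:=\{\iota_j(u-\lambda_j)\ge0\}$, with $\iota_j\in\{-1,1\}$ and $\lambda_j\in\R$. Let $E_t:=\prod_{j\le J}E^j_t$. Consider $t_0>0$, $\xi_0=(x_j)_{j\le J}\in E_{t_0}$, and a function $\Psi$ that is continuous near $(t_0,\xi_0)$, with $\Psi(t_0,\xi_0)\le0$.

If $\Psi(t_0,\xi_0)=0$, assume also that $\Psi$ is $C^{1,2}$ near $(t_0,\xi_0)$ and that the following holds at this point. The vectors $p_j:=\nabla_{x_j}\Psi$ are non-zero, and there are orthonormal bases $(f^j_i)_{i\le n-1}$ of $p_j^\perp$ such that with $f_i:=(f_i^j)_{j\le J}\in\R^{Jn}$,
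\begin{equation}\label{strict}
\Psi_t>\sum_{j\le J}\iota_j\,c(t_0,x_j)|p_j|+\sum_{i=1}^{n-1}D^2\Psi f_i\cdot f_i.
\end{equation}

Then for each $\eta>0$ and all $t<t_0$ close enough to $t_0$, there is $\xi\in E_t\cap B_\eta(\xi_0)$ with $\Psi(t,\xi)\le0$.
\end{lemma}

\begin{proof}
By \eqref{prop}, each point of $E_{t_0}$ is within $2\varrho(t_0-t)$ of $E_t$. This proves the claim when $\Psi(t_0,\xi_0)<0$, so assume $\Psi(t_0,\xi_0)=0$. Let $\Phi:=\Psi+|\xi-\xi_0|^4$. After decreasing $\eta$, we may assume that at each point of $[t_0-\eta,t_0]\times B_\eta(\xi_0)$, the vectors $\nabla_{x_j}\Phi$ are non-zero and $\Phi$ satisfies the analog of \eqref{strict} for suitable bases.

Let $K:=B_{\eta/2}(\xi_0)$. If $\Psi(t_0,\cdot)$ is negative somewhere on $E_{t_0}\cap K$, we are again done by \eqref{prop}. Otherwise $\Phi(t_0,\cdot)>0$ on $E_{t_0}\cap\partial K$. The space-time set $E$ is closed, so $\Phi>0$ on $E\cap([t,t_0]\times\partial K)$ for all $t<t_0$ close to $t_0$. Fix such a $t$, and suppose that $\Psi(t,\cdot)>0$ on $E_t\cap K$.

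Then there is $m>0$ such that $\Phi\ge m$ at all points of $E$ on the parabolic boundary of $[t,t_0]\times K$. By \eqref{prop}, we have $\Phi<m$ at some point of $E\cap((t,t_0)\times K)$. Hence for small $\gamma>0$, the function
\[
\Phi^\gamma(s,\xi):=\Phi(s,\xi)+\frac\gamma{t_0-s}
\]
attains its minimum over $E\cap([t,t_0)\times K)$ at an interior point $(s,(y_j)_{j\le J})$ of the cylinder.

The characteristic function $\chi_{E^j}$ is a subsolution of \eqref{eq} with forcing $\iota_jc$, and $\sum_j\chi_{E^j}-\Phi^\gamma$ has a local maximum at this point. Let $\tilde p_j:=\nabla_{x_j}\Phi\ne0$ there. For any $\gamma'>0$, the parabolic theorem of sums \cite[Theorem 8.3]{CIL} provides numbers $b_j$ and symmetric matrices $X_j$ such that
\[
\sum_jb_j=\Phi^\gamma_t>\Phi_t,\qquad \operatorname{diag}(X_j)\le D^2\Phi+\gamma'(D^2\Phi)^2,\qquad b_j\le\tr_{\tilde p_j^\perp}X_j+\iota_j\,c(s,y_j)|\tilde p_j|.
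\]
Here $\tr_{p^\perp}$ is the trace of a quadratic form restricted to $p^\perp$. We test the matrix inequality on the vectors $f_i$ that correspond to this point, sum over $i$, and take $\gamma'\to0$. The result contradicts \eqref{strict} for $\Phi$.
\end{proof}

The second lemma reduces \eqref{width} to finding balls that are large enough to expand.

\begin{lemma}\label{Lwidth}
Let $u=u_p$ with $|p|=1$, and let $\Lambda<\infty$. Assume that for each $t>0$ and $x\in\R^n$ there is a ball $B_r(y)$ such that $|y-x|\le\Lambda$, $u(t,\cdot)\ge u(t,x)$ on $B_r(y)$, and
\begin{equation}\label{super}
c_*(z)\ge\frac{2(n-1)}{|z-y|}\qquad\text{whenever $|z-y|\ge r$.}
\end{equation}
Then $\osc_x[u(t,x)-p\cdot x]\le\Lambda+\sqrt n\,(1+2c_1/c_0)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $X(t)$ and $Y(t)$ be the minimum and the maximum of $u(t,x)-p\cdot x$. Comparison with affine functions gives $X\ge0$ and $Y(t+s)\le Y(t)+c_1s$ for $s\geq 0$. This proves the claim for $t\le T:=2\sqrt n/c_0$.

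Now let $t>0$, let $Y(t)$ be attained at $x$, and let $B_r(y)$ be the corresponding ball. By \eqref{super}, condition \eqref{ball} holds if its radius grows at the rate $c_0/2$. Hence $u(t+T,\cdot)\ge Y(t)+p\cdot x$ on $B_{\sqrt n}(y)$. This ball contains a period cell, so
\[
X(t+T)\ge Y(t)-\Lambda-\sqrt n\ge Y(t+T)-c_1T-\Lambda-\sqrt n.\qedhere
\]
\end{proof}

\head{The edge and the bulk of a front}

We now prove Theorem \ref{T}(i). Fix
\[
d:=400,\qquad R:=d^2,\qquad\delta:=10^{-9},\qquad C_0:=\delta^{-1},
\]
and let $u=u_p$ with $|p|=1$. The local unit of length will be $h(x):=n/c_*(x)$. From \eqref{cond} we see that $n/c(t,\cdot)$ is $\delta$-Lipschitz for each $t$, and so is the supremum $h$ of these functions. Thus
\begin{equation}\label{h}
ch\ge n,\qquad|\nabla h|\le\delta,\qquad h|\nabla c|\le\delta c.
\end{equation}
Define
\[
U(t,z):=\max_{B_{(2R-d)h(z)}(z)}u(t,\cdot),\qquad V(t,z):=\max_{y\in B_{2Rh(z)}(z)}\ \min_{B_{4h(y)}(y)}u(t,\cdot).
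\]
We will show that
\begin{equation}\label{UV}
U\le V\qquad\text{on $[0,\infty)\times\R^n$.}
\end{equation}
This suffices. Indeed, if $|z-y|\ge4h(y)$, then $h(z)\le\frac12|z-y|$, so each ball $B_{4h(y)}(y)$ satisfies \eqref{super}. Since $u\le U$, Lemma \ref{Lwidth} then applies with $\Lambda=2Rn/c_0$.

The function $U-V$ is continuous and periodic in $z$. The choice $y=z+2Rh(z)p$ shows that it is non-positive at $t=0$. So if \eqref{UV} fails, there are $\eta,t_0>0$ and $z_0$ such that
\begin{equation}\label{first}
U<V+\eta\quad\text{on $[0,t_0)\times\R^n$}\qquad\text{and}\qquad\lambda:=U(t_0,z_0)=V(t_0,z_0)+\eta.
\end{equation}
With $h_0:=h(z_0)$, we replace $u,c,h$ by
\[
u(h_0^2t,z_0+h_0x),\qquad h_0\,c(h_0^2t,z_0+h_0x),\qquad h_0^{-1}h(z_0+h_0x).
\]
This preserves \eqref{eq}, \eqref{h}, and \eqref{first} (with a new $t_0$), and the initial datum remains affine. Periodicity will not be needed any more. We can therefore assume that $z_0=0$ and $h(0)=1$. If $\bar c(t):=c(t,0)$, then $\bar c\ge n$, and \eqref{h} yields
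\begin{equation}\label{local}
0.99\le h\le1.01,\qquad0.99\,\bar c\le c\le1.01\,\bar c,\qquad|\nabla c|\le2\delta\bar c\qquad\text{on $B_{3R}(0)$.}
\end{equation}
All the points and balls considered below lie in $B_{3R}(0)$. We let
\[
s(t):=\int_t^{t_0}\bar c(t')\,dt',\qquad t_1:=\min\{t\ge0\,|\,s(t)\le4d\}<t_0,
\]
and we define the disjoint closed sets
\[
A:=\{u\ge\lambda\},\qquad Z:=\{u\le\lambda-\eta\}.
\]
We first show that $A$ approaches the origin quickly, in the sense that
\begin{equation}\label{empty}
|x|\ge2R-d+\tfrac12s(t)\qquad\text{for all $t\in[t_1,t_0]$ and $x\in A_t$.}
\end{equation}

Let $t\in[t_1,t_0)$ and $s:=s(t)$. Take any $z\in B_{0.6s}(0)$ and $y\in B_{2Rh(z)}(z)$. Since $h(z)\le1+\delta|z|$, there is $y'\in B_{2R}(0)$ with $|y-y'|\le0.65s$. By \eqref{local} and $\bar c\ge n$, a ball centered at $y$ with radius at least $4h(y)$ satisfies \eqref{ball} if its radius grows at the rate $0.7\bar c$. We also have $B_{4h(y')}(y')\subseteq B_{4h(y)+0.7s}(y)$, so
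\[
\min_{B_{4h(y)}(y)}u(t,\cdot)\le\min_{B_{4h(y')}(y')}u(t_0,\cdot)\le V(t_0,0)=\lambda-\eta.
\]
Hence $V(t,z)\le\lambda-\eta$, and then $U(t,z)<\lambda$ by \eqref{first}. The balls $B_{(2R-d)h(z)}(z)$ with $|z|\le0.6s$ cover $B_{2R-d+s/2}(0)$, because $(2R-d)h(z)\ge2R-d-0.1s$. This proves \eqref{empty} for $t<t_0$. The case $t=t_0$ then follows from \eqref{prop}.

\head{The two-point argument}

For $x\ne y$ let
\[
\ell:=|x-y|,\qquad w:=\frac{x-y}\ell,\qquad R':=R-\frac\ell2,\qquad q:=\frac{x+y}2+Rw=x+R'w,
\]
and
\[
\Psi(t,x,y):=|q|-R-\tfrac14s(t).
\]
We call $(t,x,y)$ {\it bad} if $t\in[t_1,t_0]$, $x\in A_t$, $y\in Z_t$, $\ell\le R$, and $\Psi(t,x,y)\le0$. Informally, $x$ is then near the edge of $A_t$, and $y$ is an unoccupied point almost directly behind it. Bad triples form a compact set. Since $|x|\le|q|+R'$, we see from \eqref{empty} that they satisfy
\begin{equation}\label{short}
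\tfrac12\ell+\tfrac14s(t)\le d.
\end{equation}

There is a bad triple at time $t_0$. Indeed, by \eqref{first} and \eqref{empty} there is $x\in A_{t_0}$ with $|x|=2R-d$. Let $\nu:=x/|x|$. The point $x+d\nu$ lies in $B_{2R}(0)$ and $V(t_0,0)=\lambda-\eta$, so there is $y\in Z_{t_0}\cap B_5(x+d\nu)$. Then $\ell\le\frac32d$ and $1+w\cdot\nu\le25/d^2$. Hence
\[
|q|^2=(|x|-R')^2+2|x|R'(1+w\cdot\nu)\le\left(R-\frac d4\right)^2+\frac{100R^2}{d^2}=(R-100)^2+100R<R^2.
\]

There is no bad triple at time $t_1$. If $s(t_1)=4d$, this follows from \eqref{short}. Otherwise $t_1=0$. Then $u(0,\cdot)$ is affine and $u(0,x)>u(0,y)$, so $u(0,q)>u(0,x)\ge\lambda$. Thus $q\in A_0$, and \eqref{empty} contradicts $\Psi\le0$.

Let now $(t,x,y)$ be a bad triple with the least possible $t$, so that $t>t_1$. We will show that Lemma \ref{Lback} applies to it, with $E^1=A$ and $E^2=Z$. Since $\ell\le2d<R$, this yields bad triples at earlier times, and that contradiction proves \eqref{UV}. We only need to consider the case $\Psi(t,x,y)=0$, that is, $|q|=R+\frac14s(t)$.

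Write
\[
-\frac q{|q|}=\sigma w+\tau\omega,
\]
where $\omega\perp w$ is a unit vector and $\tau\ge0$. From $x=q-R'w$, and from $|x|\ge|q|+R-d$ (which follows from \eqref{empty}), we get
\[
2R'|q|(1-\sigma)=(|q|+R')^2-|x|^2\le2d(|q|+R)\le4d|q|.
\]
Hence $1-\sigma\le2d/(R-d)=2/399$, so $\sigma>0$ and $\tau<\frac18$.

Let $k:=R/\ell\ge1$. The gradients of $\Psi$ in $x$ and $y$ are
\[
p_1=-\tfrac12\big(\sigma w+(2k+1)\tau\omega\big),\qquad p_2=-\tfrac12\big(\sigma w-(2k-1)\tau\omega\big),
\]
and both are non-zero. With $N_j:=2|p_j|$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{N}
0\le N_1-N_2\le2\tau,\qquad N_1N_2\ge\sigma^2+(4k^2-1)\tau^2\ge\sigma^2+3k^2\tau^2.
\end{equation}
We also have $\ell|p_2|\le\frac12\ell+R\tau\le R$. So \eqref{local} shows that
\begin{equation}\label{firstorder}
c(t,x)|p_1|-c(t,y)|p_2|\le1.01\,\bar c\,\tau+2\delta\bar cR\le0.13\,\bar c.
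\end{equation}

It remains to estimate the second derivatives. For $i\le n-2$ we let $f_i^1=f_i^2$ run through an orthonormal basis of $\{w,\omega\}^\perp$. Moving $(x,y)$ in the direction $f_i$ translates $q$ at unit speed, so $D^2\Psi f_i\cdot f_i\le|q|^{-1}\le R^{-1}$. The last basis vectors are
\[
f^1_{n-1}:=\frac{\sigma\omega-(2k+1)\tau w}{N_1},\qquad f^2_{n-1}:=\frac{\sigma\omega+(2k-1)\tau w}{N_2}.
\]
Write $f^1_{n-1}-f^2_{n-1}=\alpha w+\beta\omega$. Then $|\alpha|\le2$, and \eqref{N} gives
\[
|\beta|=\frac{\sigma(N_1-N_2)}{N_1N_2}\le\frac{2\sigma\tau}{\sigma^2+3k^2\tau^2},\qquad\text{so that}\qquad\beta^2\le\frac1{3k^2},\qquad\tau|\beta|\le\frac2{3k^2}.
\]
When $(x,y)$ moves with velocity $f_{n-1}$, the vector $w$ rotates in the plane spanned by $w$ and $\omega$. The first two derivatives of the angle of rotation are $\beta/\ell$ and $-2\alpha\beta/\ell^2$. The first two derivatives of $q$ are therefore
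\[
\dot q=\tfrac12(f^1_{n-1}+f^2_{n-1})+k\beta\omega,\qquad\ddot q=-\frac{k^2}R(\beta^2w+2\alpha\beta\omega).
\]
In particular $|\dot q|\le2$, and
\[
D^2\Psi f_{n-1}\cdot f_{n-1}\le\frac{|\dot q|^2}{|q|}+\frac q{|q|}\cdot\ddot q\le\frac4R+\frac{k^2}R(\sigma\beta^2+2\tau\alpha\beta)\le\frac7R.
\]
Together with \eqref{firstorder} and $\bar c\ge n$, this bounds the right-hand side of \eqref{strict} by
\[
0.13\,\bar c+\frac{n+5}R<\frac{\bar c}4=\Psi_t.
\]
Lemma \ref{Lback} thus applies, and Theorem \ref{T}(i) is proved.

\section{Proof of Theorem \ref{T}(ii)}\label{S3}

Let $n=2$, $|p|=1$, and
\[
r:=\frac2{c_0},\qquad T:=\frac{16r}{c_0}.
\]
Every disc of radius $r$ satisfies \eqref{super}. By Lemma \ref{Lwidth}, it suffices to find $\Lambda=\Lambda(c_0,c_1)$ such that for any $t_0>0$ and $x_0\in\R^2$,
\begin{equation}\label{goal}
\text{there is $z\in\partial B_\Lambda(x_0)$ with $u_p(t_0,\cdot)\ge\lambda:=u_p(t_0,x_0)$ on $B_r(z)$.}
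\end{equation}
If this fails, then $x_0$ is surrounded by a closed chain of unoccupied points. We will follow the chain back to time $0$, when no such chain can exist.

Fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=0$ on $[0,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$, and let $\varphi(x):=\psi(|x-x_0|/\Lambda)$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,t_0-T]$, $\zeta(t_0)=1$, and $|\zeta'|\le2/T$. For $\rho_0\in(0,r]$ let
\[
\rho(t,x):=\rho_0+2r\zeta(t)\varphi(x)^2.
\]
Then $\rho\le3r$, $\rho_t\le c_0/4$, and
\[
|\nabla\rho|\le4r|\nabla\varphi|,\qquad\frac{|\nabla\rho|^4}\rho\le128r^3|\nabla\varphi|^4,\qquad|D^2\rho|\le4r\big(|\nabla\varphi|^2+|D^2\varphi|\big).
\]
We can therefore choose $\Lambda\ge4[1+(c_1+2)T+6r]$, depending only on $c_0,c_1$ and not on $\rho_0$, so that
\begin{equation}\label{rho}
|\nabla\rho|\le\frac12\qquad\text{and}\qquad\rho_t+\frac{|\nabla\rho|^4}\rho+|D^2\rho|<\frac{c_0}2.
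\end{equation}

Assume that \eqref{goal} fails. Divide $\partial B_\Lambda(x_0)$ into finitely many arcs of length at most $r$. Within distance $r$ of each division point, pick a point $y_j$ with $u_p(t_0,y_j)<\lambda$. The closed polygon with vertices $y_j$ winds once around $x_0$, its edges have length at most $3r$, and $\varphi(y_j)=1$. Choose $\mu<\lambda$ larger than all the values $u_p(t_0,y_j)$.

To gain compactness, consider the solutions with initial data $\max\{p\cdot x,|x|-N\}$. They decrease as $N\to\infty$, and their limit is $u_p$ by stability and comparison. Let $u$ be one of them, with $N$ so large that $u(t_0,y_j)\le\mu$ for all $j$. Let
\[
A:=\{u\ge\lambda\}\cap([0,t_0]\times\R^2),\qquad Z:=\{u\le\mu\}\cap([0,t_0]\times\R^2).
\]
Then $x_0\in A_{t_0}$, the set $Z_0$ is convex, and $Z$ is compact by \eqref{prop}. We now fix $\rho_0\in(0,r]$ such that $\dist(A_t,Z_t)>2\rho_0$ for all $t\in[0,t_0]$. We also let
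\[
R(t):=1+(c_1+2)(t_0-t),\qquad A_t':=A_t\cap B_{R(t)}(x_0).
\]

A {\it link} at time $t$ is a segment $[x,y]$ with $x,y\in Z_t$ and
\[
\Psi(t,x,y):=|x-y|-\rho(t,x)-\rho(t,y)\le0.
\]
No link at time $t$ meets $A_t'$. Indeed, links have length at most $6r$. So if one meets $A'_t$, then either $t\le t_0-T$ or it lies in $B_{\Lambda/4}(x_0)$. In both cases $\rho=\rho_0$ at its endpoints. Its length is then at most $2\rho_0$, which contradicts the choice of $\rho_0$.

We call $t\in[0,t_0]$ {\it bad} if some closed polygon made of links at time $t$ has a non-zero winding number around some point of $A'_t$. The time $t_0$ is bad because $\rho(t_0,y_j)\ge2r$. The time $0$ is not bad because $Z_0$ is convex and disjoint from $A_0$.

The set of bad times is closed. To see this, consider at a bad time a polygon as above with the fewest vertices. Any two of its non-adjacent vertices are more than $2\rho_0$ apart. Otherwise they would form a link, which would split the polygon into two with fewer vertices, and one of these would have a non-zero winding number. Since $Z$ is bounded, the number of vertices is bounded uniformly over all bad times. Along any sequence of bad times we can therefore pass to a subsequential limit in the time, the vertices, and the enclosed point. The limiting edges are links, so they miss the limiting point, and the winding number is preserved.

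Hence there is a least bad time $t_*>0$. Let $y_1,\dots,y_m$ now be the vertices of a corresponding polygon, and let it wind around $a\in A'_{t_*}$. We claim that Lemma \ref{Lback} applies to each edge $[x,y]$ of this polygon, with $E^1=E^2=\{u\le\mu\}$.

Assume that $\Psi(t_*,x,y)=0$, and let $w:=(x-y)/|x-y|$. Then
\[
p_1=w-\nabla\rho(t_*,x),\qquad p_2=-w-\nabla\rho(t_*,y),
\]
so $|p_j|\ge\frac12$. Let $w^\perp,f^1,f^2$ be the rotations by $\pi/2$ of $w$, $p_1/|p_1|$, $-p_2/|p_2|$, respectively. The angle between $p_1$ and $w$ is acute, with sine at most $|\nabla\rho(t_*,x)|$, and similarly for $-p_2$. Therefore
\[
1-|\nabla\rho(t_*,x)|^2\le f^1\cdot w^\perp\le1,\qquad1-|\nabla\rho(t_*,y)|^2\le f^2\cdot w^\perp\le1.
\]
Since $|x-y|=\rho(t_*,x)+\rho(t_*,y)$, we find for $f:=(f^1,f^2)$ that
\[
D^2\Psi f\cdot f\le\frac{((f^1-f^2)\cdot w^\perp)^2}{|x-y|}+\sum_{z=x,y}|D^2\rho(t_*,z)|\le\sum_{z=x,y}\left(\frac{|\nabla\rho|^4}\rho+|D^2\rho|\right)(t_*,z).
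\]
The forcing terms in \eqref{strict} add up to at most $-c_0$, because $\iota_1=\iota_2=-1$. So \eqref{strict} follows from \eqref{rho}.

Lemma \ref{Lback} also applies to the point $a$, the set $\{u\ge\lambda\}$, and the function $|x-x_0|-R(t)$. Here \eqref{strict} reads $c_1+2>c+1/R(t_*)$, which is true.

Let $\eta\in(0,\rho_0]$ be smaller than half the distance from $a$ to the polygon. For all $t<t_*$ close to $t_*$, we have obtained a point $a'\in A'_t\cap B_\eta(a)$ and links $[y_j^+,y_{j+1}^-]$ at time $t$, with $y_j^\pm\in B_\eta(y_j)$ and indices taken modulo $m$. The segments $[y_j^-,y_j^+]$ are links as well, since their length is at most $2\rho_0$. Together they form a closed polygon. By the choice of $\eta$, its winding number around $a'$ equals that of the old polygon around $a$. So $t$ is bad, which contradicts the minimality of $t_*$. This proves \eqref{goal}, and with it Theorem \ref{T}(ii).

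\section{Proof of Theorem \ref{T}(iii)}\label{S4}

Let $\alpha:=(1-\theta)^{-1}\ge1$ and $b:=\max\{\pi\alpha M,4n\}$. For $K\ge1$ and an integer $N\ge2$, both to be chosen, define
\[
\Theta(x):=\Big(N^{-2}+\sum_{i=1}^n\sin^2\pi x_i\Big)^{1/2},\qquad g:=K\Big(1+\frac b{K\Theta}\Big)^\alpha,\qquad c(t,x):=g(x-Nte_n).
\]
Then $c$ is smooth, $1$-periodic in all variables, and $c_*\ge K$. Since $|\nabla\Theta|\le\pi$ and $\alpha(2-\theta)=\alpha+1$, we have
\[
|\nabla g|\le\frac{\pi\alpha b}{\Theta^2}\Big(1+\frac b{K\Theta}\Big)^{\alpha-1}\le\frac{\pi\alpha}bK^2\Big(1+\frac b{K\Theta}\Big)^{\alpha+1}\le\frac{g^{2-\theta}K^\theta}M.
\]
So \eqref{condtheta} holds for all $K$ and $N$. Let $u:=u_{-e_n}$ and write $x=(x',x_n)$.

\head{Fast droplets}

If $k\in\Z^n$, then on $B_{1/N}(k)$ we have $\Theta\le4/N$, and so $g\ge bN/4\ge nN$. The moving ball $B_{1/N}(k+Nte_n)$ therefore satisfies \eqref{ball}, and it follows that
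\begin{equation}\label{fast}
u(t,x)+x_n\ge Nt-\frac2N\qquad\text{whenever $\dist(x-Nte_n,\Z^n)\le\frac1N$.}
\end{equation}

\head{A slow barrier}

Let $a:=(8K)^{-1}$ and
\[
\Gamma(s):=K\Big(1+\frac b{K\sqrt{a^2+\sin^2\pi s}}\Big)^\alpha\le\Gamma_1:=K(1+8b)^\alpha.
\]
As $K\to\infty$, the ratio $\Gamma/K$ stays bounded and converges to $1$ almost everywhere. So we can fix $K$ such that
\[
\bar\Gamma:=\int_0^1\Gamma(s)\,ds\le2K.
\]
On a cylinder of radius about $a$ around the path of a droplet, the curvature then exceeds the time average of $c$, no matter how large $N$ is.

Let $\chi$ be a $1$-periodic function with $\chi'=\bar\Gamma-\Gamma$. Let $\psi$ be smooth, with $0\le\psi'\le1$, $\psi(r)=r$ on $[0,\frac14]$, and $\psi$ constant on $[\frac13,\infty)$. Then $W(x'):=\psi(\dist(x',\Z^{n-1}))$ is smooth away from $\Z^{n-1}$, with $W\le\frac13$ and $|\nabla W|\le1$. Since $\sum_{i<n}\sin^2\pi x_i\ge4W(x')^2$, we have
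\begin{equation}\label{Gamma}
c(t,x)\le\Gamma(x_n-Nt)\qquad\text{whenever $W(x')\ge\frac a2$.}
\end{equation}
Below we will choose $\sigma\ge\Gamma_1+1$, independently of $N$. We then take $N>\sigma$ so large that
\[
\frac1N\max\{|\chi|,|\chi'|,|\chi''|\}\le\gamma:=\min\Big\{\frac a4,\frac1{2\Gamma_1}\Big\}.
\]
Define
\[
\phi(t,x):=e^{\sigma t-x_n},\qquad\Psi(t,x):=a+\phi(t,x)+\frac1N\chi(x_n-Nt)-W(x').
\]
We claim that
\begin{equation}\label{barrier}
u(t,x)<0\qquad\text{whenever $\Psi(t,x)\le0$.}
\end{equation}

Where $\Psi\le0$, we have $W\ge\frac34a+\phi$. So at such points \eqref{Gamma} applies and $\phi<1$, that is, $x_n>\sigma t$. In particular, \eqref{barrier} holds at $t=0$. Also, $u\le c_1t-x_n$ with $c_1:=\max g$, and both $u$ and $\Psi$ are periodic in $x'$. So if \eqref{barrier} fails, then by compactness there is a first time when it fails, and this time is positive. Lemma \ref{Lback} for the set $\{u\ge0\}$ will contradict this, once we show that
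\begin{equation}\label{need}
\nabla\Psi\ne0\qquad\text{and}\qquad\Psi_t-c|\nabla\Psi|>\tr_{(\nabla\Psi)^\perp}D^2\Psi\qquad\text{on $\{\Psi=0\}$.}
\end{equation}
On this set we have, with $\Gamma$ evaluated at $x_n-Nt$,
\begin{equation}\label{lhs}
\Psi_t-c|\nabla\Psi|\ge\sigma\phi+\Gamma-\bar\Gamma-\Gamma(1+\phi+\gamma)\ge(\sigma-\Gamma_1)\phi-2K-\tfrac12.
\end{equation}

Assume first that $W\le2a$. Then $W=\dist(x',\Z^{n-1})$ and $|\nabla W|=1$, so $\nabla\Psi\ne0$. Moreover,
\[
D^2\Psi=-\frac PW+\Big(\phi+\frac{\chi''}N\Big)e_n\otimes e_n,
\]
where $P$ is the orthogonal projection onto the $(n-2)$-dimensional space orthogonal to $(\nabla W,0)$ and $e_n$. This space is contained in $(\nabla\Psi)^\perp$. Since $n\ge3$, the trace in \eqref{need} is at most $-4K+\phi+\frac12$. Now \eqref{need} follows from \eqref{lhs}, $\sigma\ge\Gamma_1+1$, and $K\ge1$.

Assume next that $W>2a$. Then $\phi\ge\frac34a$, and so $\Psi_{x_n}\le-\phi+\gamma<0$. The trace in \eqref{need} is bounded by a constant that depends only on $n,a,\psi$, because $\phi,\gamma\le1$. By \eqref{lhs}, we can thus choose $\sigma$, independently of $N$, so that \eqref{need} holds in this case too. This proves \eqref{barrier}.

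If $\dist(x',\Z^{n-1})\ge\frac14$ and $x_n\ge\sigma t+\log\frac2a$, then $\Psi\le\frac74a-\frac14<0$, and so $u<0$. Since $u(t,x+je_n)=u(t,x)-j$ for $j\in\Z$, we conclude that
\begin{equation}\label{slow}
u(t,x)+x_n\le\sigma t+\log\frac2a+1\qquad\text{whenever $\dist(x',\Z^{n-1})\ge\frac14$.}
\end{equation}
As $N>\sigma$, estimates \eqref{fast} and \eqref{slow} show that the oscillation in \eqref{width} grows linearly.

Finally, each of these two estimates holds on a fixed positive fraction of every period cell, at every time. Suppose that $\eps u(t/\eps,x/\eps)$ converges locally in measure to some $\bar u$ along a sequence $\eps\to0$. Then each of the sets $\{\bar u+x_n\ge Nt\}$ and $\{\bar u+x_n\le\sigma t\}$ fills at least a fixed positive fraction of every cube in $(0,\infty)\times\R^n$. By the Lebesgue density theorem, both have full measure. This is impossible because they are disjoint, and Theorem \ref{T}(iii) is proved.

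\section{Proof of Corollary \ref{C}}\label{S5}

We say that a random forcing is {\it stationary ergodic in $t$} if it is a jointly measurable function $c(t,x,\omega)$, with $\omega$ in a probability space that carries an ergodic group $\{\pi_s\}_{s\in\R}$ of measure-preserving maps, and
\[
c(t,x,\pi_s\omega)=c(t+s,x,\omega).
\]
The hypotheses of the corollary are required to hold for each $\omega$, with the same $c_0,c_1$.

\head{The effective Hamiltonian}

Let $u_p^s$ be the solution of \eqref{eq} for $t\ge s$ with $u^s_p(s,x)=p\cdot x$, and let
\[
M_p(s,t):=\max_{x\in\R^n}\,[u_p^s(t,x)-p\cdot x].
\]
This is positively $1$-homogeneous in $p$, and it lies between $c_0|p|(t-s)$ and $c_1|p|(t-s)$. Theorem \ref{T} applies to all time shifts of $c$, so there is $C=C(n,c_0,c_1)$ such that
\begin{equation}\label{M1}
M_p(s,t)-C|p|\le u_p^s(t,x)-p\cdot x\le M_p(s,t).
\end{equation}
The comparison principle now yields
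\begin{equation}\label{M2}
0\le M_p(r,s)+M_p(s,t)-M_p(r,t)\le C|p|\qquad\text{for $r\le s\le t$.}
\end{equation}

If $c$ has period $T_0$ in time, then $M_p(0,jT_0)$ is subadditive in $j\in\mathbb N$, while $M_p(0,jT_0)-C|p|$ is superadditive. Hence the limit
\begin{equation}\label{Hbar}
\bar H(p):=\lim_{t\to\infty}\frac{M_p(0,t)}t
\end{equation}
exists, and $0\le M_p(0,jT_0)-jT_0\bar H(p)\le C|p|$. This, \eqref{M1}, and \eqref{M2} give the estimate in part (i). In the random case, $M_p(s,t)$ is measurable by stability of solutions. By \eqref{M2} and the subadditive ergodic theorem \cite{Kin}, the limit \eqref{Hbar} then almost surely exists and is deterministic for all $p\in\mathbb Q^n$.

The rest of the proof is deterministic, and only uses \eqref{M1}, \eqref{M2}, and the existence of the limits \eqref{Hbar} for $p\in\mathbb Q^n$. We need to know that distant initial values have little effect over a fixed time.

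\begin{lemma}\label{Lloc}
For any $T,P>0$ there is $L\ge1$ with the following property. If $s\in\R$, $x_0\in\R^n$, $|p|\le P$, and $v$ solves \eqref{eq} for $t\ge s$, then
\[
\pm[v(s,x)-p\cdot x]\le0\ \text{ on $B_L(x_0)$}\qquad\text{implies}\qquad\pm[v-u_p^s](s+T,x_0)\le1.
\]
\end{lemma}

\begin{proof}
We consider the sign $+$, the other case being symmetric. Suppose that the claim fails for each $L=j\in\mathbb N$, with some $s_j,x_j,p_j,v_j$. Translate $(s_j,x_j)$ to the origin and subtract $p_j\cdot x_j$ from both solutions. We obtain translates $c_j$ of $c$ and corresponding solutions $v_j,u_j$, such that $u_j(0,x)=p_j\cdot x$, $v_j(0,\cdot)\le u_j(0,\cdot)$ on $B_j(0)$, and $v_j(T,0)>u_j(T,0)+1$. Along a subsequence, $p_j\to p$ and $c_j\to c_\infty$ locally uniformly. By \eqref{prop},
\[
p_j\cdot x\le u_j(t,x)\le\max\{u_j,v_j\}(t,x)\le p_j\cdot x+P\varrho(t)\qquad\text{if $|x|+\varrho(t)\le j$.}
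\]
So the upper relaxed limit of $\max\{u_j,v_j\}$ is a subsolution for the forcing $c_\infty$, and the lower relaxed limit of $u_j$ is a supersolution. Both grow at most linearly and equal $p\cdot x$ at $t=0$. Comparing them at $(T,0)$ gives a contradiction.
\end{proof}

If $|p|,|q|\le P$ and $|p-q|\le1/L$, then the lemma applies to $v=u_q^s-1$ and $x_0=0$. With \eqref{M1} it gives $M_q(s,s+T)\le M_p(s,s+T)+CP+2$. Summing over consecutive time intervals, and using \eqref{M2} and the symmetry in $p,q$, we get
\[
\limsup_{t\to\infty}\frac{|M_p(0,t)-M_q(0,t)|}t\le\frac{2CP+2}T.
\]
Since $T$ is arbitrary, the limit \eqref{Hbar} exists for all $p\in\R^n$ and is continuous in $p$. It inherits homogeneity and the bounds $c_0|p|\le\bar H(p)\le c_1|p|$ from $M_p$.

\head{Convergence of solutions}

Let $u^\eps$ solve \eqref{eqeps} with an initial datum $v_0$ that has modulus of continuity $m$. By \eqref{prop},
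\[
|u^\eps(t,x)-v_0(x)|\le m\big(c_1t+\sqrt{2(n-1)\eps t}\,\big).
\]
So the upper and lower relaxed limits $u^+$ and $u^-$ of $u^\eps$ satisfy $|u^\pm-v_0|\le m(c_1t)$. By the comparison principle for \eqref{eqbar}, it remains to show that $u^+$ is a subsolution of \eqref{eqbar} and $u^-$ is a supersolution. We use a perturbed test function \cite{Eva}, with a perturbation that depends only on time.

Let $\varphi$ be smooth, and let $u^+-\varphi$ have a strict local maximum at $(t_0,x_0)$, with $t_0>0$. Let
\[
p:=\nabla\varphi(t_0,x_0),\qquad\beta:=\varphi_t(t_0,x_0)-\bar H(p),\qquad\vartheta_\eps(t):=\eps M_p(0,t/\eps)-\bar H(p)t.
\]
By \eqref{Hbar}, $\vartheta_\eps\to0$ locally uniformly. Hence along some sequence $\eps\to0$, the function $u^\eps-\varphi-\vartheta_\eps$ attains its maximum over a fixed neighborhood of $(t_0,x_0)$ at points $(t_\eps,x_\eps)\to(t_0,x_0)$.

Fix $T>0$ and take $L$ from Lemma \ref{Lloc}, with $P=|p|+1$. Let $s:=t_\eps/\eps-T$ and $y_\eps:=x_\eps/\eps$, and let $v(t,y):=u^\eps(\eps t,\eps y)/\eps$, which solves \eqref{eq}. The maximum property shows that uniformly in $y\in B_L(y_\eps)$,
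\[
v(s,y)\le v(s+T,y_\eps)+p\cdot(y-y_\eps)-\beta T+M_p(0,s)-M_p(0,s+T)+o(1).
\]
We apply Lemma \ref{Lloc} to $v$ minus a constant, and then use \eqref{M1} and \eqref{M2}. This gives
\[
\beta T\le M_p(0,s)+M_p(s,s+T)-M_p(0,s+T)+1+o(1)\le C|p|+1+o(1).
\]
Taking $\eps\to0$ and then $T\to\infty$ yields $\beta\le0$, so $u^+$ is a subsolution. At a strict local minimum of $u^--\varphi$, the same argument with the opposite inequalities gives $\beta T\ge-C|p|-1$, and hence $\beta\ge0$. This completes the proof.

\end{document}
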